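\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\|#1\right\|}
\DeclareMathOperator{\im}{im}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{notat}{Notation}
\begin{document}

\title{Asymptotic metrics on Sol lattices and other soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We answer the bounded distance question of Burago and Margulis
affirmatively for lattices in Sol, hyperbolic torus bundle groups,
soluble Baumslag--Solitar groups and lamplighter groups. In these
groups the stable lengths of elements determine a coarsely geodesic
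metric up to an additive constant. We then show that the answer is
negative for lattices in $\Sol\times\R$ and $\Sol^4_1$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finitely generated group and $d$ a left-invariant
pseudometric on $G$. We call $d$ \emph{admissible} if its balls are
finite and there is a constant $C_0$ such that any two elements are
the ends of a sequence $g_0,\dots,g_L$ with
\[
\bigl|d(g_i,g_j)-\abs{i-j}\bigr|\le C_0\qquad\text{for all $i$ and $j$.}
\]
Such a sequence is a \emph{rough geodesic}. Word metrics are
admissible, and so is the pseudometric induced on an orbit by a proper
cocompact isometric action on a geodesic space. The \emph{stable
length} of $g\in G$ is $\tau_d(g)=\lim_{m\to\infty}d(1,g^m)/m$. Two
admissible pseudometrics $d$ and $d'$ are \emph{asymptotic} if
$d'(1,g)/d(1,g)\to1$ as $g\to\infty$.

Burago and Margulis asked whether asymptotic metrics must differ by a
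bounded amount (see \cite{BM}). This is true for $\Z^n$ by Burago
\cite{Bu}, and for hyperbolic groups and word metrics on the
Heisenberg group by Krat \cite{K}. Abels and Margulis \cite{AM} proved
the corresponding statement for reductive groups, and relatively
hyperbolic groups were treated by Fujiwara \cite{Fj} and by Nguyen and
Wang \cite{NW}. On the other hand, Breuillard \cite{Br} found a
counterexample on the product of the Heisenberg group with $\Z$. The
problem is therefore to decide which groups have the property.

To our knowledge, no finitely generated soluble group of exponential
growth was known to have it. The closest result is due to Le~Donne,
Pallier and Xie \cite{LPX}, who showed that the left-invariant
Riemannian metrics on a Lie group of Sol type are all proportional up
to bounded error. That theorem needs invariance under the whole Lie
group, so it does not apply to word metrics or to metrics lifted from
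a closed manifold. We treat all admissible pseudometrics, under a
hypothesis on stable lengths alone.

\begin{defin}
For a nonsingular $n\times n$ integer matrix $A$, put
\[
G_A=\left\langle\,\Z^n,t\mid txt^{-1}=Ax\text{ for }x\in\Z^n\,\right\rangle.
\]
We call $A$ \emph{hyperbolic} if it has no eigenvalue of modulus $1$.
\end{defin}

\begin{prop}\label{main}
Suppose that $G$ has a subgroup of finite index isomorphic either to
$G_A$ with $A$ hyperbolic or to $F\wr\Z$ with $F$ finite abelian. Let
$d$ and $d'$ be admissible pseudometrics on $G$, and let $\kappa>0$.
If $\tau_{d'}\le\kappa\tau_d$, then $d'\le\kappa d+C$ for some
constant $C$.
\end{prop}

Asymptotic pseudometrics have equal stable lengths, so we obtain the
following.

\begin{cor}\label{equiv}
For admissible pseudometrics $d$ and $d'$ on such a group, the
following are equivalent: $\tau_d=\tau_{d'}$; $d$ and $d'$ are
asymptotic; $\abs{d-d'}$ is bounded.
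\end{cor}

The corollary covers every lattice in Sol, the fundamental group of
every torus bundle over the circle with hyperbolic monodromy, the
groups $BS(1,m)$ with $\abs{m}\ge2$, and the lamplighter group. It
also applies to marked length spectra. If $\ell(g)$ is the length of a
shortest loop in the free homotopy class of $g$ in a closed Riemannian
manifold, then $m\tau_d(g)\le\ell(g^m)\le d(1,g^m)$ for any orbit
pseudometric $d$. Hence $\ell$ determines $\tau_d$.

\begin{cor}
Let $M$ be a closed $3$-manifold modeled on Sol. If two Riemannian
metrics on $M$ have the same marked length spectrum, then their
distance functions on the universal cover differ by a bounded amount.
\end{cor}

The analogue of Corollary~\ref{equiv} for hyperbolic groups goes back
to Furman \cite{Fm} and Krat \cite{K}. In a hyperbolic group every
element lies near one whose length and stable length almost agree.
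This fails in Sol, where all elements of the fiber group have stable
length $0$. We show instead that every rough geodesic can be cut into
a bounded number of pieces whose lengths and stable lengths almost
agree.

The hypothesis on $A$ cannot be dropped. When the eigenvalues are real
and positive and $G_A$ is polycyclic of exponential growth, it is
exactly the right one.

\begin{prop}\label{sharp}
Let the eigenvalues of $A\in SL_n(\Z)$ be real, positive and not all
equal to $1$. Then $G_A$ carries two asymptotic word metrics with
unbounded difference if and only if $1$ is an eigenvalue of $A$.
\end{prop}

\begin{prop}\label{heis}
Let $H$ be the discrete Heisenberg group, and let $\beta$ be an
automorphism of $H$ that acts on $H/[H,H]$ by a hyperbolic element of
$SL_2(\Z)$. Then $H\rtimes_\beta\Z$ carries two asymptotic word
metrics with unbounded difference.
\end{prop}

In dimensions three and four, the soluble model geometries of
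exponential growth are Sol, $\Sol^4_0$, $\Sol^4_{m,n}$ with $m\ne n$,
$\Sol\times\R$ and $\Sol^4_1$ (see \cite{H}). Every lattice in one of
the first three is virtually $G_A$ with $A$ hyperbolic, so it has the
bounded distance property. Propositions~\ref{sharp} and \ref{heis}
give lattices without it in the last two. We do not decide the
question for all torus bundles; for example, the case of an
irreducible monodromy with a Salem eigenvalue is not covered.

\section{Proof of Proposition~\ref{main}}
Every element of $G$ lies within bounded distance of a given subgroup
of finite index. An admissible pseudometric therefore restricts to an
admissible one on the subgroup, and it is enough to prove the
inequality there.

We may thus assume that $G=N\rtimes_\alpha\Z$ with $N$ abelian. Either
$N=\bigcup_kA^{-k}\Z^n\subset\R^n$ and $\alpha=A$, or
$N=\bigoplus_{\Z}F$ and $\alpha$ shifts the coordinates up by one. The
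product is
\[
(x,h)(y,k)=(x+\alpha^hy,h+k).
\]
We put $t=(0,1)$ and call $h$ the \emph{height} of $(x,h)$. The next
lemma records all that we use about $N$, apart from its commutativity.

\begin{lem}\label{sizes}
There are symmetric subadditive functions $\size{\cdot}_+$ and
$\size{\cdot}_-$ from $N$ to $[0,\infty)$, and constants
$1<\lambda\le\Lambda$ and $c\ge1$, with the following properties.
\begin{enumerate}
\item For all $x\in N$,
\[
\lambda\size{x}_+\le\size{\alpha x}_+\le\Lambda\size{x}_+,\qquad
\lambda\size{x}_-\le\size{\alpha^{-1}x}_-\le\Lambda\size{x}_-.
\]
\item For each $r$, only finitely many $x\in N$ have both
$\size{x}_+\le r$ and $\size{x}_-\le r$.
\item For all $x,y\in N$ there is $z\in N$ with $\size{z-x}_+\le c$
and $\size{z-y}_-\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
For $G_A$, write $x=x^u+x^s$ according to the splitting of $\R^n$ into
the expanding and contracting subspaces of $A$. Choose norms on these
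subspaces that are strictly expanded by $A$ and $A^{-1}$ respectively.
Let $v(x)=\sup\{k\mid x\in A^k\Z^n\}$, which may be $+\infty$, and put
\[
\size{x}_+=\size{x^u},\qquad\size{x}_-=\size{x^s}+2^{-v(x)}.
\]
The subgroups $A^k\Z^n$ are nested, so $2^{-v}$ is subadditive. Since
$v(A^{-1}x)=v(x)-1$, property (1) holds. The elements in (2) form a
bounded subset of a single lattice $A^{-k}\Z^n$. For (3), take a point
$z\in y+\Z^n$ nearest to $x^u+y^s$.

For $F\wr\Z$, let $\size{x}_+=2^b$ and $\size{x}_-=2^{-a}$, where $a$
and $b$ are the least and greatest points in the support of $x$, and
let $\size{0}_\pm=0$. Properties (1) and (2) are immediate. For (3),
let $z$ agree with $x$ in the positive coordinates and with $y$ in the
others.
\end{proof}

\begin{defin}
An element $(x,h)\in G$ is \emph{$r$-straight} if $h\ge0$,
$\size{x}_-\le r$ and $\size{\alpha^{-h}x}_+\le r$.
\end{defin}

This definition does not involve a metric on $G$, which is what lets
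us pass from one metric to another. Proposition~\ref{main} rests on
the following two statements, whose proofs are deferred.

\begin{prop}\label{cut}
For each admissible $d$ there are constants $r$, $M$ and $C$ with the
following property. Every $g\in G$ is a product $f_1\cdots f_k$ such
that $k\le M$, each $f_i$ or its inverse is $r$-straight, and
\[
\sum_{i=1}^kd(1,f_i)\le d(1,g)+C.
\]
\end{prop}

\begin{prop}\label{straight}
For each admissible $d$ and each $r$ there is a constant $C$ such that
$d(1,g)\le\tau_d(g)+C$ for every $r$-straight $g$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{main}]
Factor $g$ by Proposition~\ref{cut}, applied to $d$. Let $C'$ be the
constant of Proposition~\ref{straight} for $d'$ and the resulting
value of $r$. Lengths and stable lengths are unchanged by inversion,
and $\tau_d(f)\le d(1,f)$ for all $f$. Hence
\begin{multline*}
d'(1,g)\le\sum_id'(1,f_i)\le\sum_i\tau_{d'}(f_i)+MC'\\
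\le\kappa\sum_id(1,f_i)+MC'\le\kappa d(1,g)+\kappa C+MC'.\qedhere
\end{multline*}
\end{proof}

For the rest of this section we fix an admissible $d$ and its constant
$C_0$.

\begin{notat}
We write $\abs{g}=d(1,g)$ and $\size{x}_{\pm,h}=\size{\alpha^{-h}x}_\pm$.
Thus $\size{x}_{+,h}$ decreases exponentially with $h$, while
$\size{x}_{-,h}$ increases exponentially. We also write
\[
D(x;a,b)=\abs{(\alpha^{-a}x,b-a)}.
\]
This is the distance from $(y,a)$ to $(y+x,b)$ for every $y\in N$, so
\begin{equation}\label{tri}
D(x+y;a,e)\le D(x;a,b)+D(y;b,e).
\end{equation}
\end{notat}

Let $g_i=(x_i,h_i)$, $0\le i\le L$, be a rough geodesic. We say that
its step from $g_i$ to $g_{i+1}$ has \emph{height} $h_i$ and
\emph{displacement} $x_{i+1}-x_i$. The element $g_i^{-1}g_{i+1}$ lies
in the finite ball of radius $1+C_0$. So there is an integer
$\sigma\ge1$, depending only on $d$, such that
\[
\abs{h_{i+1}-h_i}\le\sigma,\qquad\size{x_{i+1}-x_i}_{\pm,h_i}\le\sigma.
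\]

Both deferred propositions depend on the following bound.

\begin{prop}\label{visits}
There is a constant $K$ such that every rough geodesic has at most $K$
terms at each height.
\end{prop}

We need two lemmas for its proof. The first converts a bound on the
number of steps at each height into a bound in each eigendirection.
Warshall \cite{W} uses geometric series in this way for shortest
Laurent polynomial expansions in Sol lattices with their standard
generators, where the coefficients are bounded; see also Putman
\cite{P}.

\begin{lem}\label{sums}
Put $B=\sigma\Lambda^\sigma/(1-\lambda^{-1})$. Suppose that a rough
geodesic has at most $K$ terms at each height, and let $u$ be the sum
of the displacements of some of its steps. If all these steps have
height at most $a+\sigma$, then $\size{u}_{+,a}\le BK$. If all have
height at least $a-\sigma$, then $\size{u}_{-,a}\le BK$.
\end{lem}

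\begin{proof}
For $j\ge0$, a step of height $a+\sigma-j$ contributes at most
$\sigma\Lambda^\sigma\lambda^{-j}$ to $\size{u}_{+,a}$. A step of
height $a-\sigma+j$ contributes at most the same amount to
$\size{u}_{-,a}$. Now sum over $j$.
\end{proof}

The second lemma is the usual exponential distortion of $N$.

\begin{lem}\label{expand}
There is a constant $C$ such that, if $W\ge1$ is an integer, $R\ge1$,
$\size{x}_{+,W}\le R$ and $\size{x}_{-,-W}\le R$, then
$D(x;0,0)\le C(W+\log R)$.
\end{lem}

\begin{proof}
After increasing $W$ by $\lceil\log_\lambda R\rceil$, we may assume
that $R=1$. By Lemma~\ref{sizes}(3), for $-W\le j\le W$ there are
$y_j\in N$ with
\[
\size{y_j}_{+,j}\le c,\qquad\size{x-y_j}_{-,j}\le c,
\]
and we may take $y_{-W}=0$ and $y_W=x$. Then
$\size{y_{j+1}-y_j}_{+,j}\le(\Lambda+1)c$ and
$\size{y_{j+1}-y_j}_{-,j}\le2c$. By Lemma~\ref{sizes}(2), the numbers
$D(y_{j+1}-y_j;j,j+1)$ are uniformly bounded. So \eqref{tri} gives
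$D(x;-W,W)=O(W)$, and $D(x;0,0)\le D(x;-W,W)+2W\abs{t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{visits}]
Take a rough geodesic, and let $K$ be the greatest number of its terms
at a single height. After a left translation, this height is $0$.
Discarding the terms before the first and after the last of height
$0$, we may also assume that $h_0=h_L=0$. For an integer $W\ge1$ put
\[
T(W)=\#\{i\mid\abs{h_i}<W\},\qquad E(W)=T(W+\sigma)-T(W).
\]
Then $T(W)\ge K$ and $E(W)\le2\sigma K$. We claim that
\begin{equation}\label{window}
T(W)\le C_1\bigl(W+E(W)+\log K\bigr),
\end{equation}
where $C_1$, like the implied constants below, depends only on $d$.

Call a step \emph{upper} if both its ends have height at least $W$,
\emph{lower} if both have height at most $-W$, and \emph{middle}
otherwise. Let $L_+$, $L_-$ and $L_0$ be the numbers of steps of these
kinds, and let $u_+$, $u_-$ and $u_0$ be their total displacements.

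A middle step has height between $-W-\sigma$ and $W+\sigma$. So
Lemmas~\ref{sums} and \ref{expand} give
\[
D(u_0;0,0)=O(W+\log K).
\]
A maximal run of consecutive upper steps begins and ends at heights in
$[W,W+\sigma)$, so there are at most $E(W)$ such runs. If a run has
$l$ steps and total displacement $u$, then
$D(u;W,W)\le l+C_0+2\sigma\abs{t}$. Adding over the runs by
\eqref{tri}, and then moving the base height from $W$ to $0$, we get
\[
D(u_+;0,0)\le L_++O(E(W)+W).
\]
The same estimate holds for $u_-$ and $L_-$. Since $N$ is abelian,
$x_L-x_0=u_++u_-+u_0$. Therefore
\[
L-C_0\le d(g_0,g_L)\le L_++L_-+O(W+E(W)+\log K).
\]
As $L-L_+-L_-=L_0\ge T(W)-1$, this proves \eqref{window}.

Put $C_2=3\sigma C_1$ and $m=\lceil2C_1C_2\rceil$. By \eqref{window},
\[
\sum_{k=1}^mE(k\sigma)\le T((m+1)\sigma)
\le C_1\bigl((m+1)\sigma+2\sigma K+\log K\bigr)\le C_2(m+K).
\]
So $E(k\sigma)\le C_2(1+K/m)$ for some $k$ with $1\le k\le m$.
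Applying \eqref{window} again, now with $W=k\sigma$, gives
\[
K\le T(k\sigma)\le C_1(m\sigma+C_2+\log K)+\frac K2.
\]
This bounds $K$ in terms of $d$ alone.
\end{proof}

From now on $K$ denotes the constant of Proposition~\ref{visits}.

\begin{proof}[Proof of Proposition~\ref{cut}]
Take a rough geodesic from $1$ to $g$. Call a segment of it
\emph{extremal} if one end has the least height on the segment and the
other has the greatest. Suppose that the ends of an extremal segment
are $(x,a)$ and $(y,b)$, in either order, with $a\le b$. By
Lemma~\ref{sums}, both $\size{y-x}_{-,a}$ and $\size{y-x}_{+,b}$ are
at most $BK$. In other words,
\[
(x,a)^{-1}(y,b)=(\alpha^{-a}(y-x),b-a)
\]
is $BK$-straight.

We now cut the rough geodesic into boundedly many extremal segments.
Let $i_0$ be an index of greatest height. Let $i_1$ be the last index
in $[i_0,L]$ at which the height is least, let $i_2$ be the last index
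in $[i_1,L]$ at which it is greatest, and continue alternately. These
indices increase strictly until they reach $L$, and each segment
$[i_l,i_{l+1}]$ is extremal. Moreover, $h_L$ lies between the heights
of its two ends, so the segment has a term whose height is within
$\sigma$ of $h_L$. There are at most $(2\sigma+1)K$ such terms, and
each belongs to at most two segments. Hence there are at most
$2(2\sigma+1)K$ segments. The interval $[0,i_0]$ is cut in the same
way, reading it backwards.

This gives $g=f_1\cdots f_k$ with $k\le M=4(2\sigma+1)K$, where each
$f_i$ or its inverse is $BK$-straight. Finally,
$\sum_i\abs{f_i}\le L+MC_0\le\abs{g}+(M+1)C_0$.
\end{proof}

For Proposition~\ref{straight} we extract from a rough geodesic the
part that lies between two heights.

\begin{lem}\label{clamp}
There is a constant $C$ with the following property. Let a rough
geodesic satisfy $h_0\le a<b\le h_L$. Suppose that it has $l$ steps
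with height in $[a,b)$, and that these have total displacement $u$.
Then $D(u;a,b)\le l+C$.
\end{lem}

\begin{proof}
Let $h_i'$ be the point of $[a,b]$ nearest to $h_i$. Let $x_i'$ be the
total displacement of those steps before $g_i$ whose height is in
$[a,b)$. The sequence $g_i'=(x_i',h_i')$ goes from $(0,a)$ to $(u,b)$.
Each of its steps changes the height by at most $\sigma$, and either
has displacement $0$ or has the same height and displacement as the
original step. So $d(g_i',g_{i+1}')$ is uniformly bounded.

Call a step \emph{critical} if its original height $h_i$ is within
$\sigma$ of $a$ or of $b$. There are at most $J=2(2\sigma+1)K$
critical steps, so the other steps form at most $J+1$ runs. On any one
run, the original heights are all less than $a$, all greater than $b$,
or all strictly between $a$ and $b$. In the first two cases $g_i'$ is
constant on the run. In the third it is a left translate of the
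corresponding segment of the rough geodesic, so the distance between
its ends is at most its number of steps plus $C_0$. Runs of the third
kind have at most $l$ steps altogether. Adding the contributions of
the runs and of the critical steps proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{straight}]
Let $g=(x,h)$ be $r$-straight. Only finitely many such elements have
$h=0$, by Lemma~\ref{sizes}(2), so we assume that $h\ge1$. Fix
$m\ge1$. For $0\le j\le m$ we have $g^j=(w_j,jh)$, where
$w_j=\sum_{0\le i<j}\alpha^{ih}x$. Summing two geometric series gives
\[
\size{w_j}_{+,jh}\le\frac r{1-\lambda^{-1}},\qquad
\size{w_m-w_j}_{-,jh}\le\frac r{1-\lambda^{-1}}.
\]

Take a rough geodesic from $1$ to $g^m$, and let $u_j$ be the total
displacement of its steps of height less than $jh$. The remaining
steps have total displacement $w_m-u_j$. By Lemma~\ref{sums},
\[
\size{u_j}_{+,jh}\le BK,\qquad\size{w_m-u_j}_{-,jh}\le BK.
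\]
Hence $e_j=w_j-u_j$ satisfies
$\size{e_j}_{\pm,jh}\le BK+r/(1-\lambda^{-1})$. By
Lemma~\ref{sizes}(2), $D(\pm e_j;jh,jh)$ is bounded in terms of $d$
and $r$.

For $0\le j<m$, let $l_j$ be the number of steps with height in
$[jh,(j+1)h)$. We have
\[
\alpha^{jh}x=w_{j+1}-w_j=-e_j+(u_{j+1}-u_j)+e_{j+1}.
\]
So \eqref{tri} and Lemma~\ref{clamp} give
\[
\abs{g}=D\bigl(\alpha^{jh}x;jh,(j+1)h\bigr)\le l_j+C,
\]
where $C$ depends only on $d$ and $r$. Summing over $j$ yields
$m\abs{g}\le\abs{g^m}+C_0+mC$. Now divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{sharp}}
If $1$ is not an eigenvalue, then $A$ is hyperbolic and
Corollary~\ref{equiv} applies. Suppose then that $1$ is an eigenvalue.
As in Breuillard's example \cite{Br}, we use two fast generators that
differ by a distorted element.

Choose a nonzero homomorphism $\psi\colon\Z^n\to\Z$ with
$\psi A=\psi$, and extend it to $G_A$ by $\psi(t)=0$. Since
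$\det A=1$, there are eigenvalues $\mu_1>1>\mu_2>0$. Choose nonzero
linear functionals $\phi_1$ and $\phi_2$ on $\R^n$ with
$\phi_iA=\mu_i\phi_i$. Each $\phi_i$ vanishes on $\ker(A-I)$, while
$\psi$ vanishes on $\im(A-I)$. Let $S$ consist of $t$ and the standard
basis of $\Z^n$, and let $P$ be the maximum of $\abs{\psi}$ on $S$.

\begin{lem}\label{pair}
There are $s,s'\in\Z^n$ with $\psi(s)=\psi(s')>P$ such that
\begin{enumerate}
\item the word metrics of $S_1=S\cup\{s\}$ and $S_2=S\cup\{s,s'\}$ are
asymptotic, and
\item $s'$ is not a convex combination of finitely many of the vectors
$A^hs$, $h\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\abs{\cdot}_i$ for length with respect to $S_i$. Clearly
$\abs{g}_2\le\abs{g}_1$. We take kernels and images over $\Q$ and
distinguish two cases.

Suppose first that $\Q^n=\ker(A-I)\oplus\im(A-I)$. Choose
$s'\in\Z^n\cap\ker(A-I)$ with $\psi(s')>P$, choose
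$a\in\Z^n\cap\im(A-I)$ with $\phi_1(a)\ne0$, and put $s=s'+a$. The
restriction of $A$ to $\Z^n\cap\im(A-I)$ is hyperbolic, so $ma$ has
length $O(\log(2+\abs{m}))$ by Lemma~\ref{expand}. In a shortest
$S_2$-word for $g$, the central letters $s'$ and their inverses can be
collected into a single factor $ms'=ms-ma$. Rewriting that factor in
$S_1$ gives
\[
\abs{g}_1\le\abs{g}_2+O(\log(2+\abs{g}_2)),
\]
which proves (1). For (2), note that $\phi_1(s')=0$, whereas the
numbers $\phi_1(A^hs)=\mu_1^h\phi_1(a)$ are nonzero and all of one
sign.

Otherwise there is $y\in\Z^n$ such that $z=(A-I)y$ is nonzero and
fixed by $A$. Then $z$ is central in $G_A$ and is killed by $\psi$,
$\phi_1$ and $\phi_2$. Since $A^j(jy)-jy=j^2z$, the element $mz$ has
length $O(\sqrt{\abs{m}})$. Choose $s\in\Z^n$ with $\psi(s)>P$ and
$\phi_1(s)\phi_2(s)\ne0$, and put $s'=s+z$. In a shortest $S_2$-word
for $g$, replace $s'$ by $s$ throughout and append the missing
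multiple of $z$. This gives
\[
\abs{g}_1\le\abs{g}_2+O\bigl(\textstyle\sqrt{\abs{g}_2}\bigr),
\]
which proves (1). If $s'=\sum_hp_hA^hs$ were a convex combination,
then the function $\xi\mapsto\sum_hp_he^{h\xi}$ would take the value
$1$ at the three points $\log\mu_2$, $0$ and $\log\mu_1$. This
function is strictly convex unless $p_0=1$. So we would have $s'=s$,
contrary to $z\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We use the generating sets of Lemma~\ref{pair}. Since
$\abs{ks'}_2\le k$ for $k\ge1$, it is enough to show that
$\abs{ks'}_1-k$ is not bounded above.

Suppose that each $ks'$ is represented by an $S_1$-word of length at
most $k+C$. On every letter other than $s$, the value of $\psi$ is at
most $\psi(s)-1$. The values of $\psi$ on the letters add up to
$k\psi(s)$, so the word has at most $C\psi(s)$ letters other than $s$.
In particular, the heights of its prefixes are at most $C\psi(s)$ in
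absolute value. If $k_h$ is the number of letters $s$ read at height
$h$, then
\[
ks'=\sum_{\abs{h}\le C\psi(s)}k_hA^hs+O(1),\qquad\sum_hk_h=k+O(1).
\]
Dividing by $k$ and passing to a convergent subsequence expresses $s'$
as a convex combination of the $A^hs$. This contradicts
Lemma~\ref{pair}(2).
\end{proof}

\section{Proof of Proposition~\ref{heis}}
\begin{proof}
Let $a$ and $b$ be the standard generators of $H$, let $z=[a,b]$, and
let $t$ generate the factor $\Z$. The matrix $A$ induced by $\beta$
has determinant $1$, so $\beta(z)=z$ and $z$ is central in
$G=H\rtimes_\beta\Z$. If $h(g)$ is the exponent sum of $t$ in $g$,
then $\theta(g)=gz^{h(g)}$ is an automorphism of $G$.

Write $\abs{\cdot}$ for length with respect to $S=\{a,b,t\}$. Then
$g\mapsto\abs{\theta(g)}$ is length with respect to $\theta^{-1}(S)$.
The two lengths of $g$ differ by at most
$\abs{z^{h(g)}}=O(\sqrt{\abs{g}})$, so the two word metrics are
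asymptotic. Since $\abs{t^k}=k$, it remains to show that
$\abs{t^kz^k}-k$ is unbounded.

Suppose that each $t^kz^k$ is represented by a word of length at most
$k+C$. Such a word has at most $C$ letters other than $t$. Hence
\[
z^k=\beta^{h_1}(s_1)\cdots\beta^{h_q}(s_q),
\]
where $q\le C$, each $s_j$ is $a^{\pm1}$ or $b^{\pm1}$, and
$h_{j+1}-h_j\ge-C$. Pass to a subsequence of values of $k$ along which
$q$ and the $s_j$ are constant, and each difference $h_{j+1}-h_j$
either is constant or tends to $+\infty$. Grouping together
consecutive factors with constant difference gives
\[
z^k=\beta^{m_1}(y_1)\cdots\beta^{m_l}(y_l),
\]
where the $y_i\in H$ do not depend on $k$ and $m_{i+1}-m_i\to+\infty$.

Let $\mu$ be the eigenvalue of $A$ with $\abs{\mu}>1$, and let $\phi$
be a nonzero linear functional with $\phi A=\mu\phi$. Since $\mu$ is
irrational, $\phi$ vanishes on no nonzero vector of $\Z^2$. Writing
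$\bar y_i$ for the image of $y_i$ in $H/[H,H]=\Z^2$, we have
\[
\sum_{i=1}^l\mu^{m_i}\phi(\bar y_i)=0.
\]
If some $\bar y_i$ were nonzero, the last nonzero term would dominate
this sum for large $k$. So every $y_i$ is a power of $z$, and hence is
fixed by $\beta$. Then $z^k=y_1\cdots y_l$ for infinitely many $k$,
which is impossible.
\end{proof}

\end{document}
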